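\documentclass[envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setof}[2]{\{\,{#1}\::\:{#2}\,\}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\fast}{\textsc{FAST}}
\newcommand{\List}{\textsc{List}}
\newcommand{\Solve}{\textsc{Solve}}

\begin{document}

\title{Feedback Arc Set Tournament and Kemeny Rank Aggregation in Time $(4+o(1))^{\sqrt{OPT}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a deterministic algorithm for weighted feedback arc set tournament and Kemeny rank aggregation with runtime $(4+o(1))^{\sqrt{OPT}}+n^{O(1)}$, where $OPT$ is the optimal cost. The smallest base previously known was about $37.6$, for unweighted tournaments. We prove that the base $4$ can be lowered if and only if the $2^n$ dynamic program for general weighted feedback arc set can be improved exponentially. In polynomial space we obtain runtime $(16+o(1))^{\sqrt{OPT}}+n^{O(1)}$, improving on $OPT^{O(\sqrt{OPT})}+n^{O(1)}$. We also reduce 3-SAT to unweighted tournaments with linearly many vertices, so the square root is necessary under the satisfiability hypothesis even without weights.
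\end{abstract}

%%%%%%
\section{Introduction}

A league has finished a season in which every two teams met once, and a final table must be drawn up. Usually each possible table contradicts some of the results, so one looks for a table that contradicts as few as possible. This is the \emph{feedback arc set problem on tournaments} (\fast), which is NP-hard \cite{Alon06,Charbit07,Conitzer06}.

In \emph{weighted \fast{}} we are given a set $V$ of $n$ vertices and nonnegative arc weights with $w_{uv}+w_{vu}=1$ for all $u\ne v$. A ranking pays $w_{uv}$ whenever it puts $u$ after $v$, and $OPT$ denotes the least total payment. Unweighted \fast{} is the case of weights in $\set{0,1}$. We write $O^*(\cdot)$ to suppress factors polynomial in the input size, and $\tilde O(f)$ for $f\cdot(\log f)^{O(1)}$.

Alon, Lokshtanov and Saurabh \cite{Alon09} solved \fast{} in time $O^*(OPT^{O(\sqrt{OPT})})$. Karpinski and Schudy \cite{KS10} improved this to $2^{O(\sqrt{OPT})}+n^{O(1)}$ for weighted \fast{}, and Feige \cite{Feige09} independently obtained $O^*(2^{O(\sqrt{OPT})})$ without weights. To our knowledge the best constant in the exponent is that of Fomin and Pilipczuk \cite{FP13}, whose runtime for unweighted \fast{} is $O^*(B^{\sqrt{OPT}})$ with $B=e^{2\pi/\sqrt3}\approx 37.6$. We lower the base to $4$.

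\begin{theorem}\label{thm:main}
Weighted \fast{} can be solved deterministically in time
\[ 2^{2\sqrt{OPT}+\tilde O(OPT^{7/15})}+n^{O(1)}. \]
\end{theorem}

The polynomial-space algorithms of \cite{Alon09,KS10} have an extra factor $\log OPT$ in the exponent. We remove it.

\begin{theorem}\label{thm:space}
Weighted \fast{} can be solved deterministically in polynomial space and time $2^{4\sqrt{OPT}+\tilde O(OPT^{7/15})}+n^{O(1)}$.
\end{theorem}

A random ranking shows that $OPT\le n^2/4$. Moreover, feedback arc set on an arbitrary digraph with weights $a_{uv}\in[0,A]$ is weighted \fast{} on the same vertices, with $w_{uv}=\frac12+(a_{uv}-a_{vu})/(2A)$. The two theorems therefore contain the bounds $2^{n+o(n)}$ and, in polynomial space, $4^{n+o(n)}$ for general weighted feedback arc set. These are the classical bounds \cite{HK62,GS87,Bodlaender12}, and as far as we know neither base has been improved without quantum computation. Lowering the constant in either theorem would improve one of them. For Theorem~\ref{thm:main} we prove the converse as well.

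\begin{theorem}\label{thm:equiv}
Let $\mathcal C$ be a class of weighted \fast{} instances that is closed under deleting vertices, such as all instances or all unweighted instances.
\begin{enumerate}
\item[(a)] $\mathcal C$ is solvable in time $O^*((4-\eps)^{\sqrt{OPT}})$ for some $\eps>0$ if and only if it is solvable in time $O^*((2-\delta)^n)$ for some $\delta>0$.
\item[(b)] $\mathcal C$ is solvable in time $O^*(2^{\eps\sqrt{OPT}})$ for every $\eps>0$ if and only if it is solvable in time $O^*(2^{\delta n})$ for every $\delta>0$.
\end{enumerate}
\end{theorem}

We do not decide whether the $2^n$ bound can be beaten, nor whether the lower-order term in Theorem~\ref{thm:main} can be removed.

\medskip

Karpinski and Schudy showed that runtime $O^*(2^{o(\sqrt{OPT})})$ for weighted \fast{} contradicts the exponential time hypothesis (ETH), and they left the unweighted case open. For that case Bliznets et al.\ \cite{Bliznets16} reached the exponent $OPT^{1/4}$, up to logarithmic factors, by a randomized reduction. Two recent preprints \cite{OpenAI26,Claude26} announce that the ETH is false. Nothing below depends on them, but for this reason we state our lower bound as a reduction. Its consequence uses the weaker \emph{satisfiability hypothesis} \cite{SH90,MIT26}: for no $\eps>0$ can 3-SAT be solved in time $2^{O(s^{1-\eps})}$, where the size $s$ counts variables and clauses.

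\begin{theorem}\label{thm:lb}
There is a deterministic polynomial-time reduction from 3-SAT instances of size $s$ to unweighted \fast{} instances with $O(s)$ vertices. Hence, under the satisfiability hypothesis, unweighted \fast{} has no algorithm with runtime $O^*(2^{OPT^{1/2-\eps}})$ for any $\eps>0$.
\end{theorem}

\medskip

In \emph{Kemeny rank aggregation} several voters each rank $n$ candidates. We seek a ranking whose average Kendall-Tau distance to the votes is least, and we call this average $OPT$. The problem is NP-hard already for three voters \cite{Peters26,Madarasi26}. It is the case of weighted \fast{} in which $w_{uv}$ is the fraction of voters who put $u$ before $v$.

\begin{corollary}\label{cor:kra}
The bounds of Theorems \ref{thm:main} and \ref{thm:space} hold for Kemeny rank aggregation. With an odd number $m$ of voters the problem can be solved in time $O^*(2^{(\sqrt{1-1/m^2}+o(1))n})$, which is $O^*(1.923^n)$ for three voters.
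\end{corollary}

Section \ref{sec:fast} presents the main algorithm (\ref{sec:alg}) and its analysis (\ref{sec:analysis}). Section \ref{sec:space} does the same for polynomial space. Section \ref{sec:lb} proves Theorems \ref{thm:equiv} and \ref{thm:lb}.

%%%%%%
\section{Feedback arc set tournament}\label{sec:fast}

\subsection{Algorithm}\label{sec:alg}

As in \cite{KS10,FP13}, we list candidates for the prefixes of an optimal ranking and run a dynamic program over them. We first cut the instance into blocks of not much more than $\sqrt{OPT}$ vertices. Within a block we guess a sample of the optimal ranking and write a linear program for the fractional rankings consistent with it, following the exhaustive sampling method of \cite{AKK99,AFK02}. The number of prefixes allowed by this program is controlled by an entropy. The main new step is Lemma \ref{lem:key}, which bounds that entropy by moving all undecided vertices simultaneously.

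A \emph{ranking} is a bijection $\pi:V\to[n]=\set{1,\dots,n}$, and $C(\pi)$ is its cost. The Kendall-Tau distance $d(\pi,\pi')$ counts the pairs that $\pi$ and $\pi'$ order differently. Each such pair costs the two rankings a total of $1$, so $d(\pi,\pi')\le C(\pi)+C(\pi')$. We fix an optimal ranking $\pi^*$ and put
\[
S_j=\setof{v}{\pi^*(v)\le j},\qquad x_j=\sum_{u\notin S_j,\ v\in S_j}w_{uv}.
\]
Every set of consecutive vertices of $\pi^*$ is ranked optimally by $\pi^*$. We write $\pi^1$ for the ranking by weighted indegree. Coppersmith, Fleischer and Rudra \cite{CFR10} proved that $C(\pi^1)\le5\,OPT$. Weights are rational, and our bounds omit a factor polynomial in their bit length.

\begin{lemma}\label{lem:blocks}
Let $OPT\le K$ and let $N$ be a positive integer. Then $\sum_v|\pi^1(v)-\pi^*(v)|\le12K$. Furthermore there is an offset $o\in\set{0,\dots,N-1}$ such that, if position $p$ is assigned to block $\lfloor(p+o)/N\rfloor$, at most $12K/N$ vertices have different blocks in $\pi^1$ and $\pi^*$.
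\end{lemma}
\begin{proof}
A vertex $v$ lies in at least $|\pi^1(v)-\pi^*(v)|$ inverted pairs, so the sum is at most $2d(\pi^1,\pi^*)\le12K$ (cf.\ \cite{DG77}). A random offset separates positions $p$ and $p'$ with probability at most $|p-p'|/N$. \qed
\end{proof}

A \emph{$\lambda$-solver} takes an instance and a positive integer $K$, runs in time $2^{\lambda\sqrt K+\tilde O(n^{7/8})}$, and returns a ranking that is optimal whenever $OPT\le K$. When designing one we may assume $n\ge2$ and $K\le n^2$.

\begin{lemma}\label{lem:reduce}
A $\lambda$-solver yields an exact algorithm with runtime
\[ 2^{\lambda\sqrt{OPT}+\tilde O(OPT^{7/15})}+n^{O(1)}. \]
This algorithm calls the solver only on induced subinstances, and otherwise uses polynomial space.
\end{lemma}
\begin{proof}
We begin with a quadratic kernel, a variant of those in \cite{Dom10,KS10} that changes no weights. Let $D=2C(\pi^1)\le10\,OPT$. Call an arc $(u,v)$ \emph{bad} if $w_{uv}>1/2$ and $0<\pi^1(u)-\pi^1(v)\le D$. There are at most $D$ bad arcs, so they span at most $D^2$ of the gaps between neighbouring positions. Cut $\pi^1$ into pieces at all other gaps. The pieces with more than one vertex have $O(OPT^2)$ vertices in total.

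Sort $\pi^*$ by piece, keeping its order within each piece. A pair changes order only if it consists of a vertex $v$ and a vertex $u$ of a later piece with $\pi^*(u)<\pi^*(v)$. Every vertex between them in $\pi^1$ forms an inverted pair with $u$ or with $v$, so $\pi^1(u)-\pi^1(v)\le d(\pi^1,\pi^*)\le D$. The arc $(u,v)$ spans a gap that was cut, so it is not bad, and hence $w_{uv}\le w_{vu}$. Thus sorting does not increase the cost, and the pieces can be solved separately.

Treat one piece as the instance, and for $K=1,2,\dots$ proceed as follows. Put $N=\lceil K^{8/15}\rceil$. Try every offset and every way of moving at most $12K/N$ vertices from their blocks in $\pi^1$ to other blocks. If all resulting blocks have at most $N$ vertices, run the solver on each with bound $K$ and concatenate the results. By Lemma \ref{lem:blocks} the best ranking found is optimal once $K$ is at least the optimum of the piece. We may therefore stop as soon as its cost is at most $K$, which happens for some $K\le OPT+1$. The piece has $O(OPT^2)$ vertices, and both $K/N$ and $N^{7/8}$ are $O(K^{7/15})$. This gives the runtime. \qed
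\end{proof}

To construct a $2$-solver we need fractional rankings. For distinct vertices $u,v$ and reals $p,p'$ let
\[
c_{uv}(p,p')=\begin{cases}w_{uv}&\text{if }p>p',\\ 1/2&\text{if }p=p',\\ w_{vu}&\text{if }p<p',\end{cases}
\]
so that $c_{uv}(p,p')=c_{vu}(p',p)$. We identify a position with the unit mass at it and extend $c_{uv}$ bilinearly to finitely supported signed measures. For a family $\mu=(\mu_v)_{v\in V}$ of such measures and one more measure $\beta$ put
\[
C(\mu)=\sum_{\set{u,v}\subseteq V}c_{uv}(\mu_u,\mu_v),\qquad
b(\mu,u,\beta)=\sum_{v\ne u}c_{uv}(\beta,\mu_v).
\]
Sums over $\set{u,v}$ always range over unordered pairs of distinct vertices. Note that $\sum_ub(\mu,u,\mu_u)=2C(\mu)$. For a ranking $\pi$, the function $b(\pi,u,\cdot)$ is the cost curve of $u$ used in \cite{KS10}.

Let $\eta=\lceil n^{9/16}\rceil$, $r=\lceil(n/\eta)^2\ln(3n)\rceil$ and $\mathcal P=\set{\frac12,1,\frac32,\dots,n+\frac12}$. A \emph{sketch} $\Gamma$ is a sequence of $r$ pairs $(v_i,p_i)\in V\times[n]$. There are $n^{2r}=2^{\tilde O(n^{7/8})}$ sketches. Each gives an estimate of the cost curves,
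\[
\hat b(u,p)=\frac nr\sum_{i\,:\,v_i\ne u}c_{uv_i}(p,p_i).
\]
Let $Q(\Gamma)$ be the polytope of doubly stochastic matrices $(\mu_u(p))_{u\in V,\,p\in[n]}$ such that for every $u$
\begin{align}
&|b(\mu,u,p)-\hat b(u,p)|\le\eta&&\text{for all }p\in\mathcal P,\label{eq:lp1}\\
&\mu_u(p)=0&&\text{if }\hat b(u,p)>\min_{p'\in\mathcal P}\hat b(u,p')+2\eta.\label{eq:lp2}
\end{align}
When $\mu$ and $j\in\set{0,\dots,n}$ are understood we write $q_v=\sum_{p\le j}\mu_v(p)$.

Algorithm \ref{alg:list} lists candidates for $S_j$. It is a backtracking search like that of \cite{FP13}, with linear programming in place of maximum flow. Algorithm \ref{alg:dp} is the solver. The absolute constant $\kappa$ comes from Lemma \ref{lem:entropy}.

\begin{algorithm}[t]
Input: An instance on $V$, a size $j$, a bound $h$.
\begin{algorithmic}[1]
\FOR{each sketch $\Gamma$}
\STATE Search depth first through the binary tree that, for each vertex $v$ in turn, imposes $q_v=0$ or $q_v=1$. Enter a node only if some $\mu\in Q(\Gamma)$ satisfies the equations imposed so far.
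\STATE At each node of depth $n$ output $\setof{v}{q_v=1}$.
\STATE Abandon $\Gamma$ if more than $(n+1)2^{\lceil h\rceil}$ nodes are entered.
\ENDFOR
\end{algorithmic}
\caption{$\List(V,j,h)$.}
\label{alg:list}
\end{algorithm}

\begin{algorithm}[t]
Input: An instance on $V$, a bound $K$.
\begin{algorithmic}[1]
\STATE Set $h=2\sqrt K+\kappa n^{7/8}$.
\STATE Let $\mathcal F$ consist of all sets output by $\List(V,j,h)$ for $0\le j\le n$.
\STATE Put $F(\emptyset)=0$. For nonempty $S\in\mathcal F$, in order of size, compute
$F(S)=\min_{v\in S}\big[F(S\sm\set v)+\sum_{u\in S\sm\set v}w_{vu}\big]$, with $F=\infty$ on all other sets.
\STATE Return a ranking attaining $F(V)$, or any ranking if $F(V)=\infty$.
\end{algorithmic}
\caption{A $2$-solver for weighted \fast.}
\label{alg:dp}
\end{algorithm}

\subsection{Analysis}\label{sec:analysis}

Suppose that every $\mu_v$ is a probability distribution. Draw the positions of the vertices independently and break ties at random. The resulting ranking has expected cost $C(\mu)$, so
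\begin{equation}\label{eq:opt}
C(\mu)\ge OPT.
\end{equation}
Put $b_u=b(\pi^*,u,\pi^*(u))$. Then $\sum_ub_u=2\,OPT$, and (\ref{eq:opt}) gives $b(\pi^*,u,p)\ge b_u$ for all $p$.

\begin{lemma}\label{lem:sketch}
There is a sketch whose polytope $Q$ contains $\pi^*$ and has the following properties. For all $\mu\in Q$ and $u\in V$,
\begin{align}
&|b(\mu,u,p)-b(\pi^*,u,p)|\le2\eta&&\text{for all }p\in\mathcal P,\label{eq:close}\\
&b(\mu,u,p)\le b_u+4\eta&&\text{whenever }\mu_u(p)>0.\label{eq:support}
\end{align}
\end{lemma}
\begin{proof}
Choose the $v_i$ independently and uniformly, and let $p_i=\pi^*(v_i)$. By Hoeffding's inequality, $|\hat b(u,p)-b(\pi^*,u,p)|>\eta$ has probability at most $2e^{-2r\eta^2/n^2}\le2/(9n^2)$. There are at most $3n^2$ pairs $(u,p)\in V\times\mathcal P$, so some sketch has error at most $\eta$ on all of them. For this sketch $\pi^*$ satisfies (\ref{eq:lp1}). It also satisfies (\ref{eq:lp2}), because $\pi^*(u)$ minimizes $b(\pi^*,u,\cdot)$. Property (\ref{eq:close}) follows from (\ref{eq:lp1}). If $\mu_u(p)>0$ then $b(\mu,u,p)\le\hat b(u,p)+\eta\le\hat b(u,\pi^*(u))+3\eta\le b_u+4\eta$. \qed
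\end{proof}

Fix this sketch. Let $H$ be the binary entropy function, in bits, and define
\[
h_j=\max_{\mu\in Q}\sum_{v\in V}H(q_v).
\]

\begin{lemma}\label{lem:list}
$\List(V,j,h)$ uses polynomial space and time $2^{h+\tilde O(n^{7/8})}$. If $h\ge h_j$ then $S_j$ is among its outputs.
\end{lemma}
\begin{proof}
The first claim holds because each node requires only linear programs of polynomial size. For the second, suppose that $M$ nodes of some depth are feasible for $Q$. Pick a witness for each, and let $\mu\in Q$ be the average of the witnesses. A uniformly random one of these nodes is a random bit string whose bit for $v$ has mean $q_v$. By subadditivity of entropy, $\log_2M\le\sum_vH(q_v)\le h_j$. Hence the sketch is not abandoned. Since $\pi^*\in Q$, the search reaches $S_j$. \qed
\end{proof}

Now fix $j$ and $\mu\in Q$, and put
\[
\bar q_v=1-q_v,\qquad \sigma_v=\sqrt{q_v\bar q_v},\qquad \tau=n^{-3/32},\qquad X_0=\setof{v}{\sigma_v\ge\tau}.
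\]

\begin{lemma}\label{lem:key}
Let $X\subseteq X_0$ and $\Sigma=\sum_{v\in X}\sigma_v$. Then
\[
\text{(a)}\quad\Sigma^2\le\frac12\sum_{u\in X}b_u+O(n^{7/4}),\qquad\qquad
\text{(b)}\quad\Sigma^2\le2x_j+O(n^{7/4}).
\]
\end{lemma}
\begin{proof}
For $v\in X$ write $\mu_v=q_vL_v+\bar q_vR_v$, where $L_v$ is a distribution on positions at most $j$ and $R_v$ is one on positions above $j$. Define
\[
\nu_v=\bar q_vL_v+q_vR_v,\qquad z_v=\sigma_v(L_v-R_v),
\]
and let $z_v=0$ for $v\notin X$. The distributions $\nu_u$ and $\mu_u$ have the same support, so (\ref{eq:support}) gives
\begin{equation}\label{eq:first}
b(\mu,u,\nu_u)\le b_u+4\eta\qquad(u\in X).
\end{equation}

For $v\in X$ we have $\tau\sigma_v\le\sigma_v^2\le\min(q_v,\bar q_v)$. Therefore both $\mu+\tau z$ and $\mu-\tau z$ are families of probability distributions, and (\ref{eq:opt}) gives
\[
2\,OPT\le C(\mu+\tau z)+C(\mu-\tau z)=2C(\mu)+2\tau^2C(z).
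\]
Also $C(\mu)=\frac12\sum_ub(\mu,u,\mu_u)\le OPT+2n\eta$ by (\ref{eq:support}). Hence
\begin{equation}\label{eq:second}
C(z)\ge-2n\eta/\tau^2=-O(n^{7/4}).
\end{equation}

For any two vertices let $e_{uv}=q_uq_v+\bar q_u\bar q_v$. For distinct $u,v\in X$, expanding by bilinearity gives
\begin{align*}
&c_{uv}(\nu_u,\mu_v)+c_{uv}(\mu_u,\nu_v)-2c_{uv}(z_u,z_v)\\
&\qquad=\big(\sqrt{q_u\bar q_v}-\sqrt{\bar q_uq_v}\big)^2\,\big[c_{uv}(L_u,L_v)+c_{uv}(R_u,R_v)\big]\\
&\qquad\qquad+(e_{uv}+2\sigma_u\sigma_v)\,\big[c_{uv}(L_u,R_v)+c_{uv}(R_u,L_v)\big].
\end{align*}
The first term on the right is nonnegative, and the last bracket equals $w_{vu}+w_{uv}=1$. Sum over the pairs in $X$, and use (\ref{eq:second}) together with $\sum_{\set{u,v}\subseteq X}2\sigma_u\sigma_v\ge\Sigma^2-n/4$. We obtain
\begin{equation}\label{eq:key}
\sum_{u\in X}\ \sum_{v\in X\sm\set u}c_{uv}(\nu_u,\mu_v)\ \ge\sum_{\set{u,v}\subseteq X}e_{uv}+\Sigma^2-O(n^{7/4}).
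\end{equation}

\emph{Part (a).} By (\ref{eq:first}) the left side of (\ref{eq:key}) is at most $\sum_{u\in X}b_u+4n\eta$. Since $e_{uv}\ge2\sigma_u\sigma_v$, the right side is at least $2\Sigma^2-O(n^{7/4})$.

\emph{Part (b).} We compare $\nu_u$ with the position $p_0=j+\frac12$. For any two vertices let $\xi_{uv}=w_{uv}\bar q_uq_v+w_{vu}q_u\bar q_v$. From $c_{uv}(p_0,\mu_v)=w_{uv}q_v+w_{vu}\bar q_v$ we get
\begin{equation}\label{eq:mid}
c_{uv}(p_0,\mu_v)+c_{vu}(p_0,\mu_u)=e_{uv}+2\xi_{uv}.
\end{equation}
For $u\in X$ and $v\notin X$, counting only the outcomes with $u$ and $v$ on opposite sides of $p_0$ gives
\begin{equation}\label{eq:outside}
c_{uv}(\nu_u,\mu_v)\ge w_{uv}q_uq_v+w_{vu}\bar q_u\bar q_v=c_{uv}(p_0,\mu_v)-\xi_{uv}.
\end{equation}
Apply (\ref{eq:key}) and (\ref{eq:mid}) to the pairs inside $X$, and (\ref{eq:outside}) to the pairs leaving $X$. This yields
\[
\sum_{u\in X}\big[b(\mu,u,\nu_u)-b(\mu,u,p_0)\big]\ \ge\ \Sigma^2-2\sum_{\set{u,v}\subseteq V}\xi_{uv}-O(n^{7/4}).
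\]
By (\ref{eq:close}) we have $b(\mu,u,p_0)\ge b_u-2\eta$, so by (\ref{eq:first}) the left side is at most $6n\eta$.

It remains to show that $\sum\xi_{uv}\le x_j+n\eta$. Sum (\ref{eq:mid}) over all pairs. Since $\sum_vq_v=j$,
\[
\sum_{u\in V}b(\mu,u,p_0)=\frac12\Big(j^2+(n-j)^2-\sum_v(q_v^2+\bar q_v^2)\Big)+2\sum_{\set{u,v}\subseteq V}\xi_{uv}.
\]
Replace $\mu$ by $\pi^*$ in this identity. The left side changes by at most $2n\eta$, by (\ref{eq:close}). The first term on the right does not increase, since each $q_v^2+\bar q_v^2\le1$ becomes $1$. The second term becomes $2x_j$. The claim follows. \qed
\end{proof}

\begin{lemma}\label{lem:entropy}
There is an absolute constant $\kappa$ such that for all $j$
\[
h_j\le\min\big\{2\sqrt{OPT},\ \sqrt{8x_j}\big\}+\kappa n^{7/8}.
\]
\end{lemma}
\begin{proof}
Tops{\o}e \cite{Topsoe01} proved that $H(q)\le(4q(1-q))^{1/\ln4}$ for $0\le q\le1$. As $2/\ln4>4/3$, this gives
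\begin{equation}\label{eq:topsoe}
H(q_v)\le(2\sigma_v)^{4/3}\le2\sigma_v.
\end{equation}
The vertices outside $X_0$ therefore contribute at most $n(2\tau)^{4/3}=O(n^{7/8})$ to $\sum_vH(q_v)$. Those in $X_0$ contribute at most $2\sum_{v\in X_0}\sigma_v$. Now apply Lemma \ref{lem:key} with $X=X_0$. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:main}]
If $OPT\le K$, then by Lemmas \ref{lem:list} and \ref{lem:entropy} the family $\mathcal F$ in Algorithm \ref{alg:dp} contains every prefix of $\pi^*$. The dynamic program finds a cheapest ranking with all prefixes in $\mathcal F$, which is then optimal. By Lemma \ref{lem:list} the runtime is $2^{2\sqrt K+\tilde O(n^{7/8})}$ on every input. So Algorithm \ref{alg:dp} is a $2$-solver, and Lemma \ref{lem:reduce} applies. \qed
\end{proof}

\begin{proof}[of Corollary \ref{cor:kra}]
Only the claim for odd $m$ needs proof. The average cost of the $m$ votes themselves is $\sum_{\set{u,v}}2w_{uv}w_{vu}$. Since $|w_{uv}-\frac12|\ge\frac1{2m}$, each term is at most $\frac12(1-1/m^2)$. Hence $2\sqrt{OPT}\le n\sqrt{1-1/m^2}$. \qed
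\end{proof}

%%%%%%
\section{Polynomial space}\label{sec:space}

\subsection{Algorithm}

Algorithm \ref{alg:space} uses divide and conquer, as do \cite{GS87,Bodlaender12,KS10}. It splits the ranking where the two sides have about equal \emph{cost}. A cheap cut has few candidates, by the bound $\sqrt{8x_j}$ in Lemma \ref{lem:entropy}. An expensive cut leaves little cost for the recursive calls.

\begin{algorithm}[t]
Input: An instance on $U$, a rational bound $K\ge0$.
\begin{algorithmic}[1]
\STATE Form the ranking that sorts the vertices $u$ by decreasing $|\setof{v\in U\sm\set u}{w_{uv}>1/2}|$.
\IF{$K\ge1/2$ and $|U|\ge2$}
\FOR{all integers $0\le j\le|U|$ and $0\le x\le K$, and all $v\in U$}
\FOR{each $S$ output by $\List(U,j,\sqrt{8(x+1)}+\kappa|U|^{7/8})$}
\STATE Form the ranking $\Solve(S\sm\set v,\frac{K-x}2)$, then $v$, then $\Solve(U\sm(S\cup\set v),\frac{K-x}2)$.
\ENDFOR
\ENDFOR
\ENDIF
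\STATE Return the cheapest ranking formed.
\end{algorithmic}
\caption{$\Solve(U,K)$, a $4$-solver using polynomial space.}
\label{alg:space}
\end{algorithm}

\subsection{Analysis}

\begin{lemma}\label{lem:solve}
If $OPT\le K$ then $\Solve(V,K)$ returns an optimal ranking.
\end{lemma}
\begin{proof}
If $OPT<1/2$ then every backward arc of $\pi^*$ has weight below $1/2$, and line 1 finds $\pi^*$. Otherwise let $\ell_i$ and $r_i$ be the costs of $\pi^*$ inside $S_i$ and inside $V\sm S_i$, so that $\ell_i+r_i+x_i=OPT$. Let $i$ be the largest index with $\ell_i\le r_i$. It exists because $\ell_0=0$, and $i<n$ because $OPT>0$. Then
\[
\ell_i\le(K-x_i)/2\qquad\text{and}\qquad r_{i+1}\le(K-x_{i+1})/2.
\]
Consider the iteration in which $v$ is the vertex at position $i+1$, the index $j\in\set{i,i+1}$ minimizes $x_j$, and $x=\lfloor x_j\rfloor$. By Lemmas \ref{lem:list} and \ref{lem:entropy} the set $S_j$ is listed. The recursive calls for it are on $S_i$ and $V\sm S_{i+1}$. Both have optimum at most $(K-x)/2$, so by induction both are solved optimally. \qed
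\end{proof}

\begin{proof}[of Theorem \ref{thm:space}]
The bound $K\le n^2$ is at least halved at each level, so the recursion has depth $O(\log n)$. Listed sets are processed one at a time, so the space is polynomial. By Lemma \ref{lem:list} there is $E=2^{\tilde O(n^{7/8})}$ such that the runtime on instances with at most $n$ vertices satisfies
\[
T(K)\le E\cdot\max_{0\le x\le K}2^{\sqrt{8x}}\,T\big((K-x)/2\big)
\]
for $K\ge1/2$, and $T(K)\le E$ otherwise. By the Cauchy--Schwarz inequality,
\[
\sqrt{8x}+4\sqrt{(K-x)/2}=\sqrt8\,\big(\sqrt x+\sqrt{K-x}\big)\le4\sqrt K.
\]
Induction on the depth gives $T(K)\le E^{O(\log n)}2^{4\sqrt K}$. With Lemma \ref{lem:solve} this shows that $\Solve$ is a $4$-solver, and Lemma \ref{lem:reduce} applies. \qed
\end{proof}

%%%%%%
\section{Lower bounds}\label{sec:lb}

\subsection{The constant in the exponent}

We first show that the bound $2\sqrt{OPT}$ of Lemma \ref{lem:entropy} is nearly attained only when almost all of the cost lies within about $2\sqrt{OPT}$ consecutive vertices.

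\begin{lemma}\label{lem:stable}
For every $\eps>0$ there is $\gamma>0$ with the following property. Suppose that $OPT\le K$, that $n^{7/8}\le\gamma\sqrt K$, and that $h_j\ge(2-\gamma)\sqrt K$ for some $j$. Then there is a set $I$ of at most $(2+\eps)\sqrt K$ vertices, consecutive in $\pi^*$, such that the pairs not contained in $I$ contribute at most $\eps K$ to $C(\pi^*)$.
\end{lemma}
\begin{proof}
Let $s=\sqrt K$ and $\gamma=\alpha^6$ for a small $\alpha>0$. All implied constants are absolute. Note that $1\le\eta=O(\gamma s)$. Take $\mu\in Q$ attaining $h_j$ and put $y_v=2\sigma_v$, so that $y_v^2=1-4(q_v-\frac12)^2$. Lemma \ref{lem:key}(a) and (\ref{eq:topsoe}) give
\[
(2-O(\gamma))s\le\sum_{v\in X_0}y_v^{4/3}\le\sum_{v\in X_0}y_v\le(2+O(\gamma))s.
\]
Let $X=\setof{v\in X_0}{|q_v-\frac12|\le\alpha^2}$. On $X_0\sm X$ we have $y_v-y_v^{4/3}\ge\frac23\alpha^4y_v$, so the values $y_v$ there sum to $O(\alpha^2s)$. On $X$ we have $1-4\alpha^4\le y_v\le1$. Hence both $\sum_{v\in X}y_v$ and $|X|$ equal $(2\pm O(\alpha^2))s$. Lemma \ref{lem:key}(a) for $X$ now gives $\sum_{u\in X}b_u\ge(2-O(\alpha^2))s^2$. Since $\sum_ub_u\le2s^2$,
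\begin{equation}\label{eq:rest}
\sum_{v\notin X}b_v=O(\alpha^2s^2).
\end{equation}

The measure $\sum_{u\in X}\mu_u$ has total mass $|X|$ and mass at most $1$ at each position. Let $J$ be the interval of positions that have at least $\alpha s$ of this mass strictly on each side. Then $|J|\ge|X|-2\alpha s-2$. Put $I=\setof{v}{\pi^*(v)\in J}$.

Consider $v\in I\sm X$ and $p=\pi^*(v)$. Assume $p\le j$, the other case being symmetric. For $u\in X$ let $m_u^-$ and $m_u^+$ be the masses of $\mu_u$ strictly below and strictly above $p$. Then $m_u^+\ge\bar q_u\ge1/3$, so
\[
c_{vu}(p,\mu_u)\ge w_{vu}m_u^-+w_{uv}m_u^+\ge\min(m_u^-,m_u^+)\ge m_u^-/3.
\]
Summing over $u\in X$ and using (\ref{eq:close}) gives $b_v\ge\alpha s/3-2\eta\ge\alpha s/4$. By (\ref{eq:rest}), $|I\sm X|=O(\alpha s)$. Therefore $|I|\le(2+O(\alpha))s$ and $|X\sm I|=|X|-|I|+|I\sm X|=O(\alpha s)$.

A pair not contained in $I$ either has a vertex outside $X$, or joins $X\sm I$ to $X$. Such pairs cost at most $\sum_{v\notin X}b_v+|X\sm I|\,|X|=O(\alpha s^2)$ in total. Taking $\alpha$ small enough completes the proof. \qed
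\end{proof}

\begin{proof}[of Theorem \ref{thm:equiv}]
Both ``only if'' statements follow from $\sqrt{OPT}\le n/2$.

\emph{Part (a).} Suppose that an algorithm $\mathcal A$ solves $\mathcal C$ in time $O^*(2^{(1-\rho)n})$, where $\rho>0$. Choose $\eps>0$ so small that
\[
\lambda_0=2\sqrt{8\eps}+\max\set{(1-\rho)(2+\eps),\ 2\sqrt\eps}<2,
\]
and take $\gamma$ from Lemma \ref{lem:stable}. By Lemma \ref{lem:reduce} it suffices to give a $\lambda$-solver for $\mathcal C$ with $\lambda=\max(2-\gamma,\lambda_0)$. If $n^{7/8}>\gamma\sqrt K$, then Algorithm \ref{alg:dp} already runs in time $2^{\tilde O(n^{7/8})}$. Otherwise return the best ranking found by the following two procedures.
\begin{enumerate}
\item Run Algorithm \ref{alg:dp} with $h=(2-\gamma)\sqrt K$.
\item Put $h'=\sqrt{8\eps K}+\kappa n^{7/8}$. For all $i\le i'\le i+(2+\eps)\sqrt K$, try all pairs $S\subseteq S'$ output by $\List(V,i,h')$ and $\List(V,i',h')$. Rank $S'\sm S$ with $\mathcal A$. Rank $S$ and $V\sm S'$ with Algorithm \ref{alg:dp} and bound $\lceil\eps K\rceil$. Concatenate the three rankings.
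\end{enumerate}
Both take time $2^{\lambda\sqrt K+\tilde O(n^{7/8})}$. Let $OPT\le K$. If every $h_j$ is at most $(2-\gamma)\sqrt K$, the first procedure finds an optimal ranking. Otherwise Lemma \ref{lem:stable} supplies $I=S_{i'}\sm S_i$ such that $x_i$, $x_{i'}$ and the optima of $S_i$ and $V\sm S_{i'}$ are all at most $\eps K$. By Lemmas \ref{lem:list} and \ref{lem:entropy} the second procedure then tries $(S_i,S_{i'})$ and finds an optimal ranking.

\emph{Part (b).} Fix a large constant $M$. Try $K=1,2,\dots$ as in Lemma \ref{lem:reduce}, and try all offsets in Lemma \ref{lem:blocks} with $N=\lceil M\sqrt K\rceil$. Suppose that $K\ge OPT$ and that the offset is the one given by that lemma. Let a block end at position $j$, and put $t=12K/N$ and $d_v=|\pi^1(v)-j-\frac12|$. Then $S_j$ differs from the corresponding prefix of $\pi^1$ in a set $Z$ with $|Z|\le t$ and $\sum_{v\in Z}d_v\le12K$.

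Give each $Z\subseteq V$ the weight $\prod_{v\in Z}M^{-2}e^{-d_v/N}$. The sets just described have weight at least $(eM^2)^{-t}$. As $\sum_ve^{-d_v/N}\le2N$, all sets together have weight at most $e^{2N/M^2}$. So there are $2^{O(\sqrt K(\log M)/M)}$ candidates for $S_j$. They can be listed efficiently, because the conditions on $Z$ pass to subsets.

Run a dynamic program over nested candidates at consecutive block boundaries. A step from $S$ to $S'$ costs the optimum of $S'\sm S$ plus the weight of the arcs from $S'\sm S$ to $S$. With $\delta=M^{-2}$, this cost is computed in time $O^*(2^{\delta N})=O^*(2^{\sqrt K/M})$. Since $M$ is arbitrary, the claim follows. \qed
\end{proof}

\subsection{Unweighted tournaments}

We use tournaments of the following shape. There are \emph{anchors} $a_1,\dots,a_M$, with $a_i\to a_j$ for $i<j$. Every other vertex $v$ is \emph{mobile} and has three integer \emph{marks} $0<L(v)<P(v)<R(v)<M$. We have $v\to a_i$ exactly when $L(v)<i\le P(v)$ or $i>R(v)$. We also count $0$ and $M$ as marks, and require any two marks to differ by at least $5$. Arcs between mobile vertices are arbitrary. A mobile vertex is \emph{at} $p$ if exactly $p$ anchors precede it.

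\begin{lemma}\label{lem:two}
Such a tournament has an optimal ranking in which the anchors appear in order and each mobile vertex $v$ is at $L(v)$ or at $R(v)$.
\end{lemma}
\begin{proof}
The marks divide the anchors into \emph{runs} of length at least $5$. A vertex outside a run has the same relation to all its members. Start from an optimal ranking, and gather the runs one at a time as in \cite{Conitzer06}: find the member whose arcs to vertices outside the run cost least, and move the whole run to its place, in the natural order. This does not increase the cost, and it does not split a run gathered earlier.

Suppose that two neighbouring runs $A$ and $B$ now appear in the wrong order. Sort $A\cup B$ within the positions that it occupies. This saves $|A||B|$ inside $A\cup B$. Among the other vertices, only the mobile vertex that owns the mark between $A$ and $B$ distinguishes them, and it loses at most $|A|+|B|<|A||B|$. This contradicts optimality, so the anchors are in order.

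If $v$ is at $p$, the cost of its arcs with the anchors is a function of $p$ with slopes $-1,+1,-1,+1$ and breakpoints $L(v),P(v),R(v)$. Move each $v$ to $L(v)$ if $p\le P(v)$, and to $R(v)$ otherwise. If $v$ passes $\delta_v$ anchors, it saves $\delta_v$. Two mobile vertices $u,v$ with $\delta_u\le\delta_v$ can change order only if their destinations are within $2\delta_v$ of each other. Charge such a pair to $v$. Destinations are at least $5$ apart, so $v$ is charged at most $4\delta_v/5$ times. Hence the total cost does not increase. \qed
\end{proof}

Each mobile vertex thus encodes one bit. Its arcs with the anchors cost $2P(v)-L(v)-R(v)$ more at $R(v)$ than at $L(v)$, so the marks let us adjust the linear part of the cost. Most pairs of bits interact whether we want them to or not. We arrange that these interactions add up to a convex function of the number of ones, and we use padding to minimize it. A similar balancing device appears in \cite{Fomin14} for cluster editing.

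\begin{proof}[of Theorem \ref{thm:lb}]
We start with the standard linear-size reduction from 3-SAT to independent set in graphs of maximum degree $3$. It uses a triangle for each clause and an even cycle for each variable, whose vertices alternately represent its two literals. Each triangle vertex is joined to its own cycle vertex representing the opposite literal. So let $G$ have maximum degree $3$, vertices $1,\dots,n$ and edges $1,\dots,m$, and let $\alpha(G)$ be its independence number.

Put $t=2m+n$, $N=2t$ and $M=600N$. The indices $2e-1$ and $2e$ stand for the two ends of edge $e$, and the index $2m+v$ stands for vertex $v$. The indices $t+1,\dots,N$ are padding. A \emph{wire} is a pair of indices consisting of an end of an edge and the vertex at that end. The mobile vertices are $Y_1,\dots,Y_N$ and $Z_1,\dots,Z_m$, with marks
\[
\begin{array}{c|ccc}
 & L & P & R\\ \hline
Y_i\ & 100i & \quad100(2N+i)\quad & 100(4N+i)-\ell_i\\
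Z_e\ & \ 200e-120 & 200e-50 & 200e+20
\end{array}
\]
The integers $\ell_i$, chosen below, satisfy $|\ell_i|\le2N$ and $|\ell_{i+1}-\ell_i|\le5$. So the marks are at least $5$ apart, and their order does not depend on this choice. The quantity $2P-L-R$ equals $\ell_i$ for $Y_i$ and $0$ for $Z_e$. The remaining arcs are as follows.
\begin{itemize}
\item For $i<j$ we have $Y_i\to Y_j$ if $\set{i,j}$ is a wire, and $Y_j\to Y_i$ otherwise.
\item We have $Y_i\to Z_e$ if $i<2e$, and $Z_e\to Y_i$ otherwise.
\item For $e<f$ we have $Z_e\to Z_f$.
\end{itemize}

Consider a ranking as in Lemma \ref{lem:two}. Let the bits $y_i$ and $z_e$ indicate that $Y_i$ and $Z_e$ are at their marks $R$. For $i<j$, the vertex $Y_j$ precedes $Y_i$ exactly when $y_i=1$ and $y_j=0$. This pair therefore costs $y_i-y_iy_j$ if it is a wire, and $1-y_i+y_iy_j$ otherwise. The pair $\set{Y_i,Z_e}$ costs $y_i$ if $i<2e-1$ and nothing if $i>2e$. The two pairs with $i\in\set{2e-1,2e}$ together cost
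\[
1-z_e(1-y_{2e-1})+z_e(1-y_{2e})=1+z_e(y_{2e-1}-y_{2e}).
\]
Pairs $\set{Z_e,Z_f}$ cost nothing. Write $\binom a2=a(a-1)/2$, which is nonnegative for every integer $a$, and define
\begin{align*}
\Phi(y,z)={}&\binom{\sum_iy_i-t}{2}-\sum_{v=1}^ny_{2m+v}+\sum_{\text{wires }\set{i,j}}(y_i-y_j)^2\\
&+\sum_{e=1}^m\big(z_ey_{2e-1}+(1-z_e)y_{2e}\big).
\end{align*}
As multilinear polynomials, $\Phi$ and the cost of the ranking have the same quadratic terms, and neither has a term in $z_e$ alone. Their terms in $y_i$ alone agree if we set
\[
\ell_i=t-i-|\setof{e}{2e-1>i}|+\rho_i,
\]
where $\rho_i=-1$ for odd $i\le2m$, $\rho_{2m+v}=\deg_G(v)-1$, and $\rho_i=0$ otherwise. These values obey the bounds promised above. The cost of the ranking is then $\Phi(y,z)+k_0$, where the integer $k_0$ is computable in polynomial time.

We claim that $\min\Phi=-\alpha(G)$. Given an independent set $A$, set $y_i=1$ for the vertices of $A$ and the edge ends at them, and $y_i=0$ for all other $i\le t$. Choose the padding bits so that $\sum_iy_i=t$. Each edge has an end with value $0$, and we let $z_e$ select it. Then $\Phi=-|A|$. Conversely, given $(y,z)$, let $A=\setof{v}{y_{2m+v}=1}$ and let $e(A)$ count the edges inside $A$. Each such edge contributes at least $1$, through one of its two wires or through its own term. Hence $\Phi\ge-|A|+e(A)\ge-\alpha(G)$.

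By Lemma \ref{lem:two} the tournament has $OPT=k_0-\alpha(G)$, and it has $M+N+m=O(s)$ vertices. Thus $OPT=O(s^2)$, and runtime $O^*(2^{OPT^{1/2-\eps}})$ would solve 3-SAT in time $2^{O(s^{1-2\eps})}$. \qed
\end{proof}

%%%%%%
\end{document}
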